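\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.4in,top=1in,right=1.4in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dual}{^{\vee}}
\newcommand{\ext}[1]{{\textstyle\bigwedge}^{#1}}
\newcommand{\LG}{\Lambda\mathbb{G}}
\newcommand{\vp}{\varphi}
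\DeclareMathOperator{\HHom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Vector bundles of rank four and pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Auel's theorem relating the sub- and quotient
line bundles of a vector bundle $\VV$ of rank 4 to the lagrangians of
$\ext{2}\VV$. The line bundle attached to a lagrangian is its
annihilator in $\VV\oplus\VV\dual$. The proof consists of one identity
of $4\times4$ matrices and one split exact sequence. It is valid over
every scheme and also yields the isomorphism of moduli functors.
\end{abstract}

\maketitle

\section{Introduction}

Fix a vector bundle $\VV$ of rank 4 on a scheme $X$. The wedge product
$$
b:\ext{2}\VV\otimes\ext{2}\VV\to\det\VV
$$
is a regular symmetric bilinear form of rank 6, denoted by
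$\lambda^2\VV$. It is \textsl{metabolic} if it vanishes on a subbundle
of rank 3. Here and below, subbundles are locally direct summands. We
say that $\VV$ has a sub- or quotient line bundle \textsl{piecewise} if
$X=X'\sqcup X''$ for open subschemes, possibly empty, such that
$\VV|_{X'}$ has a sub-line bundle and $\VV|_{X''}$ has a quotient line
bundle. The purpose of this note is to give a simple proof (see
Corollary~\ref{cor:main}) of the following result of
Auel~\cite[Thm.~1]{auel}.

\begin{thm1}
Suppose that 2 is invertible on $X$. The form $\lambda^2\VV$ is
metabolic if and only if $\VV$ has a sub- or quotient line bundle
piecewise. In particular, for connected $X$, it is metabolic if and
only if $\VV$ has a sub- or quotient line bundle.
\end{thm1}

The statement in \cite{auel} does not mention connectedness. On a
disconnected scheme it has to be read piecewise, since
\S\ref{subsec:connected} gives a counterexample to the literal reading.

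The substance of the theorem is the construction of a line bundle from
an isotropic subbundle $\FF$ of rank 3. We take the annihilator of
$\FF$ in $\VV\oplus\VV\dual$ under wedging and contraction. Locally,
this is the common kernel of three operators on a module of rank 8.
Passing to the kernel of each operator halves the rank, so the
annihilator is a line bundle (Proposition~\ref{prop:line}). It is also
the direct sum of a subsheaf of $\VV$ and a subsheaf of $\VV\dual$,
which accounts for the alternative ``sub- or quotient''. The same
argument proves the stronger result \cite[Thm.~4.3]{auel} that the
lagrangian grassmannian is $\PP(\VV)\sqcup\PP(\VV\dual)$ (see
Theorem~\ref{thm:moduli}). The application to Euler classes
\cite[Thm.~2]{auel} then follows as it does there (see
Corollary~\ref{cor:euler}).

\begin{thm2}
Suppose that 2 is invertible on $X$ and that $X$ has the stable
metabolicity property. The Euler class
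$e(\VV)\in W^4(X,\det\VV\dual)$ is zero if and only if $\VV$ has a sub-
or quotient line bundle piecewise.
\end{thm2}

The proof in \cite{auel} rests on the exceptional isomorphism
$\mathsf{A}_3=\mathsf{D}_3$. It uses the \'etale local surjectivity of
$\mathbf{GL}(\VV)\to\mathbf{GSO}(\lambda^2\VV)$, the theory of schemes
of parabolic subgroups, the Stein factorization of the lagrangian
grassmannian, and a parity computation that separates its two
components. Auel also mentions a reduction to fibers. That route starts
from Klein's description of the planes on a four-dimensional quadric,
and needs in addition the scheme structure of the lagrangian
grassmannian, for which see Deligne~\cite{deligne} or
Gille--Neher~\cite[\S8]{gille_neher}. Over complex curves,
Choe--Hitching~\cite{choe_hitching} study isotropic subbundles through
the classical geometry of quadrics. Our proof uses none of these
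inputs, not even the case of a field.

The ingredients we do use are classical. The annihilator of a maximal
isotropic subspace is the line of \textsl{pure spinors} of
Cartan~\cite{cartan} and Chevalley~\cite[Ch.~III]{chevalley}. Counting
its dimension by repeated halving is a familiar device over fields, see
Budinich~\cite{budinich}. Versions for bundles appear in
Kool--Rennemo~\cite[\S2]{kool_rennemo} and in Choa--Oh~\cite{choa_oh},
where the halving is done on fibers. The matrix identity of
Lemma~\ref{lem:matrix} is the usual pfaffian description of spinors in
rank 6, cf.\ Knus--Parimala--Sridharan~\cite{kps} and
Knus~\cite[Ch.~V]{knus}. Our contribution is the observation that this
identity, together with halving in the form of a split exact sequence,
is a complete proof of Auel's theorem. Both facts are proved below, and
no theory of Clifford algebras is needed.

If $b$ is replaced by its natural quadratic refinement, the argument
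does not require 2 to be invertible, a case left for future work in
\cite{auel}. We therefore work over an arbitrary scheme unless stated
otherwise.

\section{The exterior square form}
\label{sec:form}

Let $e_1,\dotsc,e_4$ be a local basis of $\VV$, and trivialize
$\det\VV$ by $e_1\wedge e_2\wedge e_3\wedge e_4$. For
$\omega=\sum_{i<j}a_{ij}\,e_i\wedge e_j$, put
\begin{equation}
\label{eq:pf}
q(\omega)=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}.
\end{equation}
Then $q(\omega+\eta)-q(\omega)-q(\eta)=b(\omega,\eta)$, and
$q(v\wedge w)=0$ by the Pl\"ucker relation. These two properties
determine $q$, so the local formulas define a quadratic form
$q:\ext{2}\VV\to\det\VV$.

\begin{definition}
A \textsl{lagrangian} of $\ext{2}\VV$ is a subbundle of rank 3 on which
$q$ vanishes.
\end{definition}

The form $b$ vanishes on any lagrangian. If 2 is invertible, then
$q(\omega)=\frac12 b(\omega,\omega)$, so the lagrangians are exactly
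the rank 3 subbundles on which $b$ vanishes.

\subsection{Two families of lagrangians}

Sections $\omega$ of $\ext{2}\VV$ and $\vp$ of $\VV\dual$ contract to a
section $\omega(\vp)$ of $\VV$, by the rule
$(v\wedge w)(\vp)=\vp(w)v-\vp(v)w$. For a sub-line bundle
$\NN\subset\VV\dual$, let $\NN^\perp$ be the kernel of the
corresponding quotient $\VV\to\NN\dual$. For a sub-line bundle
$\LL\subset\VV$, let $\LL\wedge\VV$ be the image of $\LL\otimes\VV$ in
$\ext{2}\VV$.

\begin{lemma}
\label{lem:families}
For sub-line bundles $\LL\subset\VV$ and $\NN\subset\VV\dual$, we have
$$
\LL\wedge\VV=\{\omega : \LL\wedge\omega=0\},
\qquad
\ext{2}\NN^\perp=\{\omega : \omega(\NN)=0\},
$$
and both of these subsheaves are lagrangians.
\end{lemma}
\begin{proof}
In a local basis such that $e_1$ generates $\LL$, both sides of the
first equality are given by $a_{23}=a_{24}=a_{34}=0$. In a local basis
such that the dual vector $e_1^*$ generates $\NN$, both sides of the
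second are given by $a_{12}=a_{13}=a_{14}=0$. In each case
\eqref{eq:pf} vanishes.
\end{proof}

Let $\LG(\lambda^2\VV)$ be the \textsl{lagrangian grassmannian}, the
functor taking an $X$-scheme $T$ to the set of lagrangians of
$\ext{2}\VV_T$. As in \cite{auel}, the scheme $\PP(\VV)$ represents
quotient line bundles of $\VV$, or equivalently sub-line bundles
$\NN\subset\VV\dual$, and $\PP(\VV\dual)$ represents sub-line bundles
$\LL\subset\VV$. By the local equations above, the constructions
$\NN\mapsto\ext{2}\NN^\perp$ and $\LL\mapsto\LL\wedge\VV$ commute with
base change. They define the morphism
$$
\Phi:\PP(\VV)\sqcup\PP(\VV\dual)\to\LG(\lambda^2\VV)
$$
denoted by $\Phi_{\VV}\sqcup\Phi'_{\VV}$ in \cite{auel}.

\subsection{Two lemmas in linear algebra}

Let $R$ be a commutative ring and $V=R^4$, with $\det V$ trivialized as
above. Sums and products of operators are taken in the endomorphism
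ring, and a scalar stands for that multiple of the identity.

\begin{lemma}
\label{lem:matrix}
There is an $R$-linear map
$\gamma:\ext{2}V\to\mathrm{End}_R(V\oplus V\dual)$ such that:
\begin{enumerate}
\item $\gamma(\omega)(v,\vp)=0$ if and only if $v\wedge\omega=0$ and
$\omega(\vp)=0$;
\item $\gamma(\omega)^2=q(\omega)$ and
$\gamma(\omega)\gamma(\eta)+\gamma(\eta)\gamma(\omega)=b(\omega,\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v$ and $\vp$ as columns in the standard basis and its dual. Put
$\gamma(\omega)(v,\vp)=(A\vp,Bv)$, where
$$
A=\begin{pmatrix}
0&a_{12}&a_{13}&a_{14}\\
-a_{12}&0&a_{23}&a_{24}\\
-a_{13}&-a_{23}&0&a_{34}\\
-a_{14}&-a_{24}&-a_{34}&0
\end{pmatrix},
\quad
B=\begin{pmatrix}
0&-a_{34}&a_{24}&-a_{23}\\
a_{34}&0&-a_{14}&a_{13}\\
-a_{24}&a_{14}&0&-a_{12}\\
a_{23}&-a_{13}&a_{12}&0
\end{pmatrix}.
$$
We have $A\vp=\omega(\vp)$. The entries $(Bv)_i=v\wedge e_i\wedge\omega$
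are, up to sign, the four coordinates of $v\wedge\omega$. This gives
(1). Multiplying the matrices gives $AB=BA=q(\omega)I_4$, which is the
first identity in (2). The second follows by applying the first to
$\omega+\eta$.
\end{proof}

\begin{lemma}[Halving]
\label{lem:halving}
Let $M$ be a finitely generated projective $R$-module of rank $2n$. If
$d$ and $h$ are endomorphisms of $M$ with $d^2=0$ and $dh+hd=1$, then
$\ker d$ is a direct summand of $M$ of rank $n$.
\end{lemma}
\begin{proof}
The image of $d$ lies in $\ker d$, and $dh(x)=x$ for $x\in\ker d$. Thus
$$
0\to\ker d\to M\xrightarrow{\;d\;}\ker d\to0
$$
is exact and split by $h$, so that $M\cong\ker d\oplus\ker d$.
\end{proof}

\section{The Euler class in Witt theory}
\label{sec:euler}

This section is needed only for Theorem~2. Assume that 2 is invertible
on $X$. For a line bundle $\MM$, let $W(X,\MM)$ be the classical Witt
group of regular $\MM$-valued symmetric forms, and let $W^4(X,\MM)$ be
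the 4-shifted derived Witt group. Placing a form in degree 2 gives an
isomorphism
\begin{equation}
\label{eq:witt}
W(X,\MM)\xrightarrow{\;\sim\;}W^4(X,\MM),
\end{equation}
see Balmer~\cite{balmer} and Walter~\cite[Thm.~6.1]{walter}.

The \textsl{Euler class} $e(\VV)\in W^4(X,\det\VV\dual)$ is obtained by
restricting the self-dual Koszul complex of the tautological section,
on the total space of $\VV$, to the zero section. The resulting complex
has terms $\ext{j}\VV\dual$ and zero differential, and the terms with
$j\neq2$ form a hyperbolic summand. This yields the following formula,
whose sign will not matter.

\begin{proposition}[{Fasel--Srinivas~\cite[Prop.~14]{fasel_srinivas}}]
\label{prop:euler}
Under the isomorphism \eqref{eq:witt} for $\MM=\det\VV\dual$, we have
$e(\VV)=\pm[\lambda^2\VV\dual]$.
\end{proposition}

\section{Line bundles from lagrangians}
\label{sec:main}

\subsection{The annihilator of a lagrangian}

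For a lagrangian $\FF\subset\ext{2}\VV$, wedging and contraction define
quasi-coherent sheaves
$$
\LL_\FF=\ker\bigl(\VV\to\HHom(\FF,\ext{3}\VV)\bigr),
\qquad
\NN_\FF=\ker\bigl(\VV\dual\to\HHom(\FF,\VV)\bigr).
$$

\begin{proposition}
\label{prop:line}
The sheaf $\LL_\FF\oplus\NN_\FF$ is a sub-line bundle of
$\VV\oplus\VV\dual$.
\end{proposition}
\begin{proof}
The assertion is local. We may assume that $X=\Spec R$, that $\VV$ is
given by $V=R^4$, and that $\FF$ is given by a direct summand of
$\ext{2}V$ with basis $\omega_1,\omega_2,\omega_3$. Since $b$ is
regular, there are $\eta_1,\eta_2,\eta_3\in\ext{2}V$ with
$b(\omega_i,\eta_j)=\delta_{ij}$. By Lemma~\ref{lem:matrix}(2), the
operators $d_i=\gamma(\omega_i)$ and $h_i=\gamma(\eta_i)$ satisfy
$$
d_i^2=0,\qquad d_id_j+d_jd_i=0,\qquad d_ih_j+h_jd_i=\delta_{ij}.
$$
Put $K_0=V\oplus V\dual$ and $K_i=K_{i-1}\cap\ker d_i$. Both $d_i$ and
$h_i$ anticommute with $d_j$ for $j<i$, so they preserve $K_{i-1}$.
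Applying Lemma~\ref{lem:halving} three times, we see that
$$
K_0\supset K_1\supset K_2\supset K_3
$$
is a chain of direct summands of ranks $8,4,2,1$. By
Lemma~\ref{lem:matrix}(1), $K_3$ is the module of sections of
$\LL_\FF\oplus\NN_\FF$.
\end{proof}

\begin{theorem}
\label{thm:moduli}
Let $\VV$ be a vector bundle of rank 4 on any scheme $X$, and let $\FF$
be a lagrangian of $\ext{2}\VV$. There is a unique triple consisting of
a decomposition $X=X'\sqcup X''$ into open subschemes and sub-line
bundles $\LL\subset\VV|_{X'}$ and $\NN\subset\VV\dual|_{X''}$ such that
$$
\FF|_{X'}=\LL\wedge\VV|_{X'},
\qquad
\FF|_{X''}=\ext{2}\NN^\perp.
$$
Consequently,
$\Phi:\PP(\VV)\sqcup\PP(\VV\dual)\to\LG(\lambda^2\VV)$ is an
isomorphism.
\end{theorem}
\begin{proof}
Recall that nested subbundles $\EE_1\subset\EE_2$ of a vector bundle
$\EE$ are equal if they have the same rank. Indeed,
$\EE/\EE_1\to\EE/\EE_2$ is then a surjection between vector bundles of
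the same rank.

By Proposition~\ref{prop:line}, $\LL_\FF\subset\VV$ and
$\NN_\FF\subset\VV\dual$ are locally direct summands, and their ranks
are locally constant functions with sum 1. Let $X'$ and $X''$ be the
loci where $\LL_\FF$ and $\NN_\FF$, respectively, have rank 1. Put
$\LL=\LL_\FF|_{X'}$ and $\NN=\NN_\FF|_{X''}$.
Lemma~\ref{lem:families} gives inclusions
$\FF|_{X'}\subset\LL\wedge\VV|_{X'}$ and
$\FF|_{X''}\subset\ext{2}\NN^\perp$ of subbundles of rank 3, which are
therefore equalities.

Conversely, take any triple as in the statement. By
Lemma~\ref{lem:families}, $\LL_\FF\oplus\NN_\FF$ contains $\LL\oplus0$
over $X'$ and $0\oplus\NN$ over $X''$. These inclusions of sub-line
bundles are equalities, so the triple is the one just constructed.

Finally, for an $X$-scheme $T$, a $T$-point of
$\PP(\VV)\sqcup\PP(\VV\dual)$ is precisely a decomposition
$T=T'\sqcup T''$ together with sub-line bundles of $\VV_{T'}$ and of
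$\VV\dual_{T''}$. The first assertion, applied to $\VV_T$, says that
$\Phi$ is bijective on $T$-points for every $T$.
\end{proof}

\begin{corollary}
\label{cor:main}
The bundle $\ext{2}\VV$ has a lagrangian if and only if $\VV$ has a
sub- or quotient line bundle piecewise. When 2 is invertible, these
conditions hold if and only if $\lambda^2\VV$ is metabolic.
\end{corollary}
\begin{proof}
Given a lagrangian, Theorem~\ref{thm:moduli} provides the sub-line
bundle $\LL$ over $X'$ and the quotient line bundle $\NN\dual$ over
$X''$. The converse is Lemma~\ref{lem:families}, applied over $X'$ and
over $X''$. The last claim holds because
$q(\omega)=\frac12b(\omega,\omega)$.
\end{proof}

If $X$ is connected, one of $X'$ and $X''$ is empty. This completes the
proof of Theorem~1.

\subsection{Stable metabolicity}

The \textsl{stable metabolicity} property of \cite[Def.~4.5]{auel}
requires every regular line bundle-valued symmetric or alternating form
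on $X$ with trivial Witt class to be metabolic. We need it only for the
form $\lambda^2\VV\dual$.

\begin{corollary}
\label{cor:euler}
If 2 is invertible on $X$ and $X$ has the stable metabolicity property,
then $e(\VV)=0$ in $W^4(X,\det\VV\dual)$ if and only if $\VV$ has a
sub- or quotient line bundle piecewise.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:euler}, $e(\VV)$ vanishes if and only if
$\lambda^2\VV\dual$ has trivial Witt class. By hypothesis, this happens
if and only if $\lambda^2\VV\dual$ is metabolic. Now apply
Corollary~\ref{cor:main} to $\VV\dual$, noting that duality exchanges
sub- and quotient line bundles.
\end{proof}

\subsection{On connectedness}
\label{subsec:connected}

We finish by showing that the word ``piecewise'' cannot be removed from
Theorem~1. Nothing above depends on this.

\begin{proposition}
Over any field there is a smooth projective variety $Y$ with a vector
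bundle $\EE$ of rank 4 that has a sub-line bundle but no quotient line
bundle.
\end{proposition}
\begin{proof}
Let $\UU=\ker(\OO^5\to\OO(1))$ on $\PP^4$, let $\pi:Y\to\PP^4$ be the
bundle of lines in $\UU$, and let $\LL\subset\EE=\pi^*\UU$ be the
tautological sub-line bundle. Put $x=c_1(\LL)$, $y=c_1(\pi^*\OO(1))$,
and
$$
p(x,y)=x^4+x^3y+x^2y^2+xy^3+y^4.
$$
We have $c_i(\EE\dual)=y^i$, so that
$c_4(\EE\dual\otimes\MM)=p(c_1(\MM),y)$ for every line bundle $\MM$.
The projective bundle formula \cite[Ex.~8.3.4]{fulton} gives
$$
CH^*(Y)=\Z[x,y]/(y^5,\,p(x,y)),
\qquad
\Pic Y=\Z x\oplus\Z y.
$$

Suppose that $\EE\to\MM$ is a quotient line bundle, with
$c_1(\MM)=mx+ny$. Then $\EE\dual\otimes\MM$ has a nowhere vanishing
section, so its top Chern class is zero. Hence the polynomial
$p(mx+ny,y)$ is an integer multiple of $p(x,y)$. With $f(t)=p(t,1)$,
this means that
$$
f(mt+n)=m^4f(t).
$$
The function $f$ has a positive minimum on $\mathbb{R}$. Thus $m\neq0$,
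and comparing the minima of the two sides gives $m=\pm1$. Comparing the
coefficients of $t^3$ gives $m=4n+1$. Therefore $(m,n)=(1,0)$ and
$\MM\cong\LL$. On a fiber of $\pi$ we then get a surjection
$\OO_{\PP^3}^4\to\OO_{\PP^3}(-1)$, which is impossible.
\end{proof}

Now take a field of characteristic $\neq2$, let $X=Y\sqcup Y$, and let
$\VV$ be $\EE$ on the first copy and $\EE\dual$ on the second. The form
$\lambda^2\VV$ is metabolic by Lemma~\ref{lem:families}. But the first
copy rules out a quotient line bundle of $\VV$, and the second rules
out a sub-line bundle.

\end{document}
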